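\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CT}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Fco}{\mathcal{F}_{\mathrm{co}}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\simp}{\Longleftrightarrow}
\newcommand{\prop}{\Longrightarrow}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\below}{\trianglelefteq}

\title{Coinductive semantics for confluent\\ Constraint Handling Rules}
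\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of characterizing the classical declarative
semantics of Constraint Handling Rules (CHR) by a fixpoint over their
transition system. Haemmerl\'e solved it for hybrid programs and
data-sufficient queries, using two nested fixpoints. We show that a
single greatest fixpoint suffices for every confluent program and every
query. Take $n$ copies of the query and of each rule body, where $n$ is
at least $2$ and at least the number of times a symbol occurs in one
head. Then the query is satisfiable in the logical reading of the
program if and only if it cannot be rewritten to an inconsistent state.
Neither termination nor any syntactic restriction is assumed. The bound
on $n$ is optimal, and confluence cannot be weakened to local
confluence. We also give three conditions under which no copy is needed,
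one of which contains Haemmerl\'e's theorem.
\end{abstract}

\section{Introduction}

A program written in Constraint Handling Rules (CHR) \citep{Fru98} is at
once a multiset rewriting system and a first-order theory. Rewriting is
sound for this theory, but it uses only part of it. A simplification
rule denotes an equivalence, yet it is applied in one direction. A
hypothesis may serve any number of times in a proof, yet a constraint is
gone once a rule has removed it, and it cannot fill two places of the
same head. For instance, the query $a$ is unsatisfiable with respect to
the rule $a,a\simp\false$, although this rule does not apply to it.
These discrepancies stand in the way of a fixpoint semantics that is
built on the transitions of a program and agrees with its logical
reading.

The known completeness results avoid them by restricting the queries or
the language. \citet{AFM99} treat simplification rules and queries that
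can be rewritten to built-in constraints alone. \citet{Hae11}, whose
work is our starting point, characterizes satisfiability by a greatest
fixpoint for programs made only of propagation rules, after taking
several copies of the query and of the rule bodies. His main theorem
combines the two kinds of rules by nesting a least fixpoint inside the
greatest one. Besides confluence of the simplification rules, it has two
hypotheses. The program must be \emph{hybrid}, so that no symbol occurs
both in a kept head and in a removed head. The query must be
\emph{data-sufficient}, so that all the removable constraints it
generates can be eliminated. The first hypothesis excludes the standard
solver for partial orders, and the second excludes the queries on which
a solver is left waiting for information.

Later, \citet{Hae14} derived logical completeness from confluence in a
variant of CHR whose conjunction is idempotent. In the other direction,
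\citet{BF13} keep the multisets and replace classical logic by linear
logic. For multiset rewriting and classical logic, the strongest
statement we know that covers all confluent programs is that their
logical reading is consistent \citep{HLH11}; \citet{DHS14} prove the
same for range-restricted ground confluent programs.

In this paper, we remove both hypotheses. We prove that the greatest
fixpoint which Haemmerl\'e designed for propagation rules is sound and
complete for all confluent programs and all queries, and we determine
the optimal number of copies. This number depends only on the heads of
the program, even though simplification rules consume the copies and a
refutation may use a hypothesis arbitrarily often. The reason is that
each removal of a constraint produces at least one spare copy of the
rule body, and confluence lets this copy do the work of a further copy
of the removed constraint. We show as well that the confluence
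hypothesis cannot simply be dropped: no semantics determined by the
derivations of the query is correct for all locally confluent programs.

\smallskip

Section~\ref{sec:prelim} recalls the language.
Section~\ref{sec:semantics} states our two theorems and shows that their
bounds are optimal. Section~\ref{sec:proofs} proves them.
Section~\ref{sec:applications} draws consequences for constraint
solving, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries on CHR}\label{sec:prelim}

In this section, we fix the syntax and the two semantics to be compared.
The setting is that of \citet{Hae11}.

\subsection{Syntax}

We work in first-order logic with equality over a countable signature.
Predicate symbols are \emph{built-in} (among them $=$, $\true$ and
$\false$) or \emph{user-defined}. The built-in symbols are governed by a
theory $\CT$ whose axioms have the form
$\forall(E\rightarrow\exists Z\,F)$, where $E$ and $F$ are conjunctions
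of built-in atoms. We write $E\vdash\phi$ for
$\CT\models\forall(E\rightarrow\phi)$. A \emph{constraint} is a
user-defined atom. Multiset union is written $+$, and $m\cdot U$ consists
of $m$ copies of $U$. The free variables of $\phi$ form the set
$\fv(\phi)$, and $\exists_{-X}$ quantifies all variables outside $X$.

Each user-defined symbol is declared either \emph{linear} or
\emph{persistent}, a distinction that goes back to \citet{BRF10}. The
declaration is arbitrary. Ordinary CHR is the case where all symbols are
linear.

A \emph{program} $\PP$ is a finite set of rules
\[
K\setminus H\simp G\mid C,B ,
\]
where the \emph{kept head} $K$, the \emph{removed head} $H$ and $B$ are
multisets of constraints, $G$ and $C$ are conjunctions of built-in
atoms, and the \emph{head} $K+H$ is not empty. The variables of the rule
that do not occur in its head are \emph{local}. If $H$ is empty, the
rule is a \emph{propagation rule}, written $K\prop G\mid C,B$. The other
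rules are \emph{simplification rules}, and form the program $\PP^s$. A
symbol is \emph{removable} if it occurs in some removed head of $\PP$.
The program is \emph{hybrid} if its kept heads contain only persistent
constraints and its removed heads only linear ones.

A \emph{state} $\st{U;E;X}$ consists of a finite multiset $U$ of
constraints, a conjunction $E$ of built-in atoms called the
\emph{store}, and a finite set $X$ of \emph{global} variables. It is
\emph{consistent} if $E$ is satisfiable in $\CT$, and \emph{purely
persistent} if $U$ contains no linear constraint.

\subsection{Declarative semantics}

The \emph{reading} of the state $\st{U;E;X}$ is
$\exists_{-X}(U\wedge E)$. A rule whose local variables are $Y$ is read
as
\[
\forall\bigl(K\wedge G\rightarrow(H\leftrightarrow\exists Y\,(G\wedge C\wedge B))\bigr).
\]
This formula is equivalent to the conjunction of a \emph{forward} and a
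\emph{backward axiom}, respectively
\[
\forall\bigl(K\wedge H\wedge G\rightarrow\exists Y\,(G\wedge C\wedge B)\bigr)
\qquad\text{and}\qquad
\forall\bigl(K\wedge G\wedge C\wedge B\rightarrow H\bigr).
\]
The theory $\CP$ consists of $\CT$ and the readings of the rules of
$\PP$. Satisfiability and entailment of states refer to their readings,
the global variables being free.

\subsection{Equivalence-based operational semantics}

We use the semantics of \citet{RBF09}, with Haemmerl\'e's contraction of
persistent constraints. Let $\equiv$ be the least equivalence on states
such that:
\begin{itemize}
\item[(E1)] $\st{U;\,Y{=}t\wedge E;\,X}\equiv\st{U[t/Y];\,Y{=}t\wedge E;\,X}$;
\item[(E2)] $\st{U;\false;X}\equiv\st{V;\false;X}$;
\item[(E3)] $\st{U;E;X}\equiv\st{U;F;X}$ if
  $\CT\models\exists_{-(\fv(U)\cup X)}E\leftrightarrow\exists_{-(\fv(U)\cup X)}F$;
\item[(E4)] $\st{U;E;X}\equiv\st{U;E;X\cup\{Y\}}$ if $Y\notin\fv(U,E)$;
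\item[(E5)] $\st{c+c+U;E;X}\equiv\st{c+U;E;X}$ if $c$ is persistent.
\end{itemize}
By (E1) and (E3), an argument of a constraint may be replaced by any
term that the store makes equal to it. The \emph{transition} relation
$\to_\PP$ is the closure under $\equiv$, on both sides, of the
\emph{basic transitions}
\[
\st{K+H+U;\,G\wedge E;\,X}\to_\PP\st{K+B+U;\,G\wedge C\wedge E;\,X},
\]
where $K\setminus H\simp G\mid C,B$ is a variant of a rule of $\PP$ whose
local variables do not occur in $U$, $E$ or $X$. We write $\to_\PP^*$
for the transitive closure of ${\to_\PP}\cup{\equiv}$. It is immediate
from the readings that transitions are \emph{sound}: if
$\sigma\to_\PP^*\sigma'$, then $\sigma$ and $\sigma'$ are equivalent in
$\CP$.

The program is \emph{confluent} if any two states reachable from the
same state have a common $\to_\PP^*$-successor. It is \emph{locally
confluent} if this holds for states reached in one transition, and
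\emph{terminating} if it has no infinite derivation through consistent
states.

\section{Transition system semantics for confluent CHR}\label{sec:semantics}

In this section, we state that the coinductive semantics captures the
logical reading of confluent programs, first with copies and then
without. The two theorems are proved in Section~\ref{sec:proofs}.

\subsection{Coinductive semantics with copies}

The following two constructions were introduced by \citet{Hae11} for
propagation rules. We apply them unchanged to arbitrary programs.

\begin{definition}[Coinductive semantics and copies]
Let $\Sigma_c$ be the set of consistent states, and let $[\PP](\XX)$ be
the set of states all of whose $\to_\PP$-successors are in $\XX$. The
\emph{coinductive semantics} of $\PP$ is the greatest fixpoint
\[
\Fco(\PP)=\nu\XX.\bigl([\PP](\XX)\cap\Sigma_c\bigr).
\]
For $n\ge1$, the program $\PP^n$ is obtained by replacing $B$ with
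$n\cdot B$ in each rule, and $n\cdot\st{U;E;X}$ is the state
$\st{n\cdot U;E;X}$.
\end{definition}

Thus $\Fco(\PP)$ is the set of states from which no inconsistent state
is reachable. Taking copies changes neither the reading of a program nor
that of a state. In order to cover Haemmerl\'e's programs as well as the
confluent ones, we use a slightly more general hypothesis.

\begin{definition}[Essential confluence and head multiplicity]
A program $\PP$ is \emph{essentially confluent} if it has a confluent
subprogram $\QQ$ such that every rule outside $\QQ$ is a propagation
rule with no removable symbol in its head. The \emph{head multiplicity}
$h(\PP)$ is the largest number of linear constraints that have the same
symbol and belong to the same head.
\end{definition}

This class contains the confluent programs ($\QQ=\PP$), the hybrid
programs whose simplification rules are confluent ($\QQ=\PP^s$), and the
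programs made of propagation rules ($\QQ=\emptyset$).

\begin{example}
Over Clark's equality theory, consider the rules
\[
c(s(X)),c(s(X))\simp c(X)\qquad\qquad c(0)\simp\false ,
\]
with $c$ linear. They form a confluent program $\PP$ with $h(\PP)=2$.
The query $c(s^k(0))$ is unsatisfiable, but $\PP$ needs $2^k$ copies of
it to fail. Under $\PP^2$, two copies are enough for every $k$.
\end{example}

The next theorem is our main result. Its second part says that the
semantics finds every built-in consequence of a query, and not only its
inconsistency.

\begin{theorem}[Soundness and completeness of the coinductive semantics]
\label{thm:main}
Let $\PP$ be essentially confluent, let $n\ge\max(2,h(\PP))$, and let
$\sigma$ be any state.
\begin{enumerate}
\item $n\cdot\sigma\in\Fco(\PP^n)$ if and only if $\sigma$ is
  satisfiable in $\CP$.
\item Let $\tau$ be a state that has the same global variables as
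  $\sigma$ and contains no removable symbol. Then $\sigma$ entails
  $\tau$ in $\CP$ if and only if $n\cdot\sigma\to_{\PP^n}^*\sigma'$ for
  some state $\sigma'$ that entails $\tau$ in $\CT$.
\end{enumerate}
\end{theorem}

For propagation rules, with $n$ greater than the size of every head,
part~1 is Theorem~3.6 of \citet{Hae11}. In that case no constraint is
consumed and the backward axioms are vacuous. Both facts fail as soon as
the program has a simplification rule.

\subsection{Coinductive semantics without copies}

We continue with three situations in which the program and the query can
be left as they are. Call a state \emph{data-sufficient} if every state
reachable from it can be rewritten to a purely persistent state.
Haemmerl\'e asks moreover that this be done by simplification rules,
which we do not need.

\begin{theorem}[Completeness without copies]\label{thm:one}
Let $\PP$ be essentially confluent. Both parts of
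Theorem~\ref{thm:main} hold with $n=1$ in each of the following cases:
\begin{itemize}
\item[(a)] no head contains two linear constraints, and no persistent
  symbol is removable;
\item[(b)] $\sigma$ is data-sufficient;
\item[(c)] $\PP$ is hybrid, $\PP^s$ is confluent and terminating, and
  $h(\PP)\le1$.
\end{itemize}
\end{theorem}

Case (b) contains the main theorem of \citet[Theorem~4.4]{Hae11}. His
nested fixpoint $\mathcal F_{\mathrm h}(\PP)$ is the set of states all
of whose reducts can be rewritten by $\PP^s$ to a consistent purely
persistent state. Equivalently, it is the set of states of $\Fco(\PP)$
that are data-sufficient in his sense. The inner least fixpoint
therefore only tests data-sufficiency, and it rejects the satisfiable
states that lack this property. Cases (a) and (c) show that, once this
test is discarded, data-sufficiency can be traded for a syntactic
condition on heads.

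When all symbols are persistent, every state is data-sufficient. Case
(b) then gives completeness for confluent programs under a set-based
semantics, which is the kind of result obtained by \citet{Hae14}, whose
language also has disjunction. Such a result does not yield
Theorem~\ref{thm:main}, because idempotence destroys confluence. The
single rule $a,b\simp c$ is confluent on multisets, whereas with
idempotence the query $a+b$ rewrites to the two distinct irreducible
states $c$ and $a+c$.

\subsection{Optimality}

We now show that the bound on $n$, the copying of rule bodies and the
confluence hypothesis are all needed. In the examples, $\CT$ has no
axioms and all symbols are linear.

\begin{proposition}[Optimality of Theorem~\ref{thm:main}]\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item For every $h\ge1$, there is a confluent program of head
  multiplicity $h$ for which part~1 of Theorem~\ref{thm:main} fails
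  whenever $n<\max(2,h)$.
\item There are a confluent program $\PP$ and an unsatisfiable state
  $\sigma$ such that $n\cdot\sigma\in\Fco(\PP)$ for all $n$.
\item There are a locally confluent program $\PP$ and an unsatisfiable
  consistent state $\sigma$ such that, for all $n$, the state
  $n\cdot\sigma$ has no transition under $\PP^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For $h\ge2$, take the rule $h\cdot a\simp\false$. It is confluent,
since every transition fails. The query $a$ is unsatisfiable, and
$n\cdot a$ has no transition if $n<h$. For $h=1$, take the rules
\[
a\simp b\qquad\quad b\simp a\qquad\quad a,b\simp\false .
\]
If a state has at least two constraints among $a$ and $b$, all its
reducts can fail. Otherwise all its transitions are reversible. So the
program is confluent. The query $a$ is unsatisfiable and only reaches
$a$ and $b$.

2. Take $a\simp q(Y)$ and $q(Y),q(Y)\simp\false$. If a state contains
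two $q$-constraints whose arguments are equal under its store, all its
reducts can fail. Otherwise only the first rule ever applies, and every
derivation extends to the state in which each $a$ has been replaced by a
$q$-constraint on its own fresh variable. So the program is confluent,
and no multiple of $a$ fails. Yet $a$ is unsatisfiable.

3. Take $a\simp\false$, $a\simp b$, $b\simp a$ and $b\simp c$.
Transitions on different occurrences are joinable. The two overlaps are
joined by $b\to a\to\false$ and by $a\to b\to c$. The query $c$ is
unsatisfiable, and $c$ occurs in no head.
\end{proof}

In part~3, the derivations from $n\cdot c$ are the same as under the
empty program, for which $c$ is satisfiable. Hence no semantics that is
determined by the derivations of the query can be correct for all
programs, or even for all locally confluent ones.

\section{Completeness of the coinductive semantics}\label{sec:proofs}

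In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:one}. We
define what it means for a conjunction of atoms to be covered by several
copies of a reachable state, and we show that every logical consequence
of the query is covered. Backward axioms preserve covering by
definition. For forward axioms, confluence supplies a derivation from
the copies, and the main difficulty is to catch up with this derivation
from a single one.

\subsection{Configurations and executions}

We need to follow individual occurrences and variables, which the
equivalence $\equiv$ forgets. A \emph{configuration} is a pair
$w=(U,E)$ of a multiset of constraints and a store, and $\st w_X$ is the
state $\st{U;E;X}$. We put $(U,E)+(U',E')=(U+U',E\wedge E')$ and
$m\cdot(U,E)=(m\cdot U,E)$ for $m\ge1$. Any conjunction of atoms is
regarded as a configuration. An \emph{instance} of a rule is its image
under a substitution.

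\begin{definition}[Covering]
A \emph{matching} of $U$ into $(U',E')$ maps the occurrences of $U$ to
occurrences of $U'$, injectively on the linear ones, and sends each
$p(\bar s)$ to some $p(\bar t)$ with $E'\vdash\bar s=\bar t$. We write:
\begin{itemize}
\item $(U,E)\le(U',E')$ if $E'\vdash E$, and either such a matching
  exists or $E'$ is unsatisfiable;
\item $(U+H,E)\rightsquigarrow(U+B,E)$ if $K\setminus H\simp G\mid C,B$
  is an instance of a rule of $\PP$ such that $(K,G\wedge C)\le(U,E)$;
\item $\below$ for the transitive closure of ${\le}\cup{\rightsquigarrow}$;
\item $w\sqsubseteq_X z$ if $w\theta\le z$, and $w\preceq_X z$ if
  $w\theta\below z$, for some substitution $\theta$ that fixes the
  variables of $X$.
\end{itemize}
For a state $\tau=\st w_X$, the last two relations are also written
$\tau\sqsubseteq z$ and $\tau\preceq z$.
\end{definition}

The following facts are checked directly on $\le$ and $\rightsquigarrow$.
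\begin{itemize}
\item[(F1)] The relations $\le$ and $\below$ are preorders. They are
  preserved by substitutions and by adding the same configuration to
  both sides. Hence $w\below z$ and $w'\below z'$ give
  $w+w'\below z+z'$, the relation $\preceq_X$ is a preorder, and
  $w\preceq_X z$ gives $m\cdot w\preceq_X m\cdot z$.
\item[(F2)] If $u\le w\below z$ and $u$ has no removable symbol, then
  $u\le z$. In particular, the store of $z$ entails that of $w$.
\item[(F3)] If $w\preceq_X z$, then $\st z_X$ entails $\st w_X$ in $\CP$.
\item[(F4)] If $p$ is purely persistent and $p\le z$, then $p+z\le z$.
\end{itemize}

A variable is \emph{fresh} if it occurs in none of the finitely many
objects under discussion, which always include the global variables. An
instance of a rule is \emph{generic} if the local variables are sent to
distinct fresh variables.

\begin{definition}[Execution]
The relation $\mapsto_n$ on configurations consists of two kinds of
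steps.
\begin{itemize}
\item \emph{Naming step:} $(U,E)\mapsto_n(U,E\wedge F)$ if
  $E\vdash\exists Z\,F$, where the variables $Z$ are fresh.
\item \emph{Rule step:} let $K\setminus H\simp G\mid C,B$ be a generic
  instance with local variables $Y$. It is \emph{enabled} in $(U,E)$ if
  $E\vdash\exists Y\,G$ and there is a matching of $K+H$ into $(U,E)$.
  If $U_H$ consists of the linear occurrences matched by $H$, then
  \[
  (U,E)\mapsto_n(U-U_H+n\cdot B,\;E\wedge G\wedge C).
  \]
\end{itemize}
An \emph{execution} is a finite sequence of steps. We write $\mapsto$
for $\mapsto_1$.
\end{definition}

Executions are preserved by substitutions, once their fresh variables
have been renamed apart. To compare them with derivations, consider a
generic instance and a consistent configuration $(U,E)$ with
$K\le(U,E)$ and $E\vdash\exists Y\,G$. Then
\begin{equation}\label{eq:fire}
\st{U+H;E;X}\to_\PP\st{U+B;\,E\wedge G\wedge C;\,X}.
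\end{equation}
Indeed, take a variant of the rule with fresh head variables and with
local variables $Y$. By (E3), we may add to the store its guard and the
equations between its head variables and their images. Replacing equals
by equals and using (E5), we make its head appear literally. We then
apply the basic transition and undo the replacements.

A naming step is an instance of (E3), and a rule step is an instance
of~\eqref{eq:fire} for $\PP^n$, after the persistent constraints of $H$
have been duplicated. A rule step from $w$ also satisfies
$w\le(U-U_H+H,E')\rightsquigarrow(U-U_H+B,E')$, where $E'$ is the new
store. Therefore:
\begin{itemize}
\item[(F5)] If $w\mapsto_n^*w'$, then $\st w_X\to_{\PP^n}^*\st{w'}_X$
  and $w\below w'$.
\end{itemize}
The next lemma goes in the other direction.

\begin{lemma}[Simulation]\label{lem:sim}
Let $\tau\to_\PP^*\tau'$.
\begin{itemize}
\item[(a)] If $\tau\sqsubseteq z$, then $z\mapsto^*z'$ for some $z'$
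  with $\tau'\sqsubseteq z'$.
\item[(b)] If $\tau'\preceq z$, then $\tau\preceq z'$ for some $z'$
  obtained from $z$ by naming steps.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to treat one use of (E1)--(E5), in either direction, and
one basic transition.

Consider first an equivalence axiom, and let $\theta$ witness
$\tau\sqsubseteq z$. We claim that $\tau'\sqsubseteq z'$ after at most
one naming step. For (E1) and (E5), the same $\theta$ works. For (E2),
$z$ is inconsistent. For (E4), we reset $\theta$ to the identity on the
unused variable. For (E3), with $\tau=\st{U;E;X}$ and
$\tau'=\st{U;F;X}$, let $Z=\fv(F)\setminus(\fv(U)\cup X)$, so that
$E\vdash\exists Z\,F$. Let $\theta'$ send $Z$ to fresh variables $Z'$
and agree with $\theta$ elsewhere. The store of $z$ entails $E\theta$,
hence $\exists Z'\,F\theta'$, and we take $z'=z+F\theta'$.

This proves (a) for equivalence axioms. For (b), let $\tau'=\st u_X$ and
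$u\theta\below z$, with $\theta$ fixing $X$. Since
$\tau'\sqsubseteq u\theta$, the claim gives a naming step
$u\theta\mapsto u\theta+F$ with $\tau\sqsubseteq u\theta+F$. By (F2),
$z\mapsto z+F$ is a naming step too, and $u\theta+F\below z+F$.

Consider now a basic transition from $\tau=\st{K+H+U;G\wedge E;X}$ to
$\tau'=\st{K+B+U;G\wedge C\wedge E;X}$. Part (b) follows by applying the
witnessing substitution to
\[
(K+H+U,G\wedge E)\le(K+H+U,G\wedge C\wedge E)\rightsquigarrow(K+B+U,G\wedge C\wedge E).
\]
For (a), we may assume that $z$ is consistent, since otherwise $z'=z$
works. Let $\theta$ witness $\tau\sqsubseteq z$. Let $\theta'$ send the
local variables of the rule to fresh variables and agree with $\theta$
elsewhere. It fixes $X$, and agrees with $\theta$ on $K$, $H$, $U$ and
$E$. The generic instance given by $\theta'$ is enabled in $z$, through
the matching given by $\theta$. The resulting step $z\mapsto z'$ deletes
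no occurrence matched by $K$ or $U$, so $\theta'$ witnesses
$\tau'\sqsubseteq z'$.
\end{proof}

\subsection{Commutation}

The following lemma is the only place where confluence is used.

\begin{lemma}[Commutation]\label{lem:comm}
Let $\PP$ be essentially confluent, with confluent subprogram $\QQ$. If
$w\preceq_X z$ and $w\mapsto^*w'$, then $z\mapsto^*z'$ for some $z'$
with $w'\preceq_X z'$. If the first execution uses only rules of $\QQ$,
so does the second. If it is a single step with a rule outside $\QQ$,
the second is at most one step with that rule.
\end{lemma}

\begin{proof}
For a propagation rule, $\rightsquigarrow$ is contained in $\le$. So
$\PP$ and $\QQ$ define the same relation $\below$.

Suppose first that $w\mapsto^*w'$ uses only rules of $\QQ$. The
configurations $w$ and $z$ are connected by a finite chain of links,
each of the form $u\sqsubseteq_X v$, or $u\rightsquigarrow v$ for a rule
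of $\QQ$. As $\preceq_X$ is transitive, it suffices to show that, for
each link and each $\QQ$-execution $u\mapsto^*u'$, there is a
$\QQ$-execution $v\mapsto^*v'$ with $u'\preceq_X v'$. By (F5), we have
$\st u_X\to_\QQ^*\st{u'}_X$. For a link $u\sqsubseteq_X v$, we conclude
by Lemma~\ref{lem:sim}(a), applied to $\QQ$.

For a link $u\rightsquigarrow v$, we may assume that $v$ is consistent.
Take the generic instance that agrees on the head variables with the
instance used in the link. By~\eqref{eq:fire}, it gives a transition
$\st u_X\to_\QQ\rho_0$. Substituting the original terms for its local
variables shows that $\rho_0\sqsubseteq v$. By confluence, there is a
state $\rho$ with $\rho_0\to_\QQ^*\rho$ and $\st{u'}_X\to_\QQ^*\rho$.
Lemma~\ref{lem:sim}(a) gives a $\QQ$-execution $v\mapsto^*v''$ with
$\rho\sqsubseteq v''$. Lemma~\ref{lem:sim}(b) then gives naming steps
from $v''$ to some $v'$ with $u'\preceq_X v'$.

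Since the conclusion of the lemma has the form of its hypothesis, it
remains to treat one step with a generic instance $K\prop G\mid C,B$ of
a rule outside $\QQ$. Here $w'=w+b$ with $b=(B,G\wedge C)$. Let
$w\theta\below z$, with $\theta$ fixing $X$. We may assume that $z$ is
consistent, and that $\theta$ sends the local variables of the instance
to distinct fresh variables. No symbol of $K$ is removable, so (F2)
shows that the image of the instance under $\theta$ is enabled in $z$.
Hence $z\mapsto z+b\theta$, and $w'\theta\below z+b\theta$ by (F1).
\end{proof}

\subsection{From deductions to executions}

We turn to the logical side. The next lemma holds for every program. It
restates in our notation the completeness of forward chaining for
coherent logic \citep{BC05}, and has the usual proof.

\begin{lemma}[Saturation]\label{lem:chase}
Let $\XX$ be a set of configurations such that, for all $w\in\XX$,
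\begin{itemize}
\item[(i)] $w\mapsto w'$ implies $w'\in\XX$, and
\item[(ii)] $w'\preceq_X m\cdot w$ implies $w'\in\XX$, for every $m\ge1$.
\end{itemize}
If $w_0\in\XX$ and $\st{w_0}_X$ entails $\st t_X$ in $\CP$, then
$t\in\XX$.
\end{lemma}

\begin{proof}
Say that a conjunction $\phi$ of atoms \emph{holds} in $w$ if
$\phi\le m\cdot w$ for some $m$. The axioms of $\CT$ and the forward and
backward axioms all have the form
$\forall(\phi\rightarrow\exists Z\,\psi)$. Enumerate their instances,
obtained by substituting terms for the universal variables, so that each
appears infinitely often. We build $w_0\le w_1\le\cdots$ in $\XX$. If
some $w_i$ is inconsistent, then $t\le w_i$ and we are done by (ii), so
we assume that this never happens.

If the premise $\phi$ of the $i$-th instance does not hold in $w_i$, put
$w_{i+1}=w_i$. If $\phi\le m\cdot w_i$, put $w_{i+1}=w_i+\psi$, with $Z$
renamed to fresh variables. Then $w_{i+1}\in\XX$, for the following
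reasons. For an axiom of $\CT$, we have made a naming step. For a
forward axiom, there is a rule step $(m+1)\cdot w_i\mapsto w'$ that
leaves one copy of $w_i$ untouched, so that $w_{i+1}\le w'$; we apply
(ii), (i) and (ii). For a backward axiom, we apply (ii) to
\[
w_i+H\;\le\;m\cdot w_i+H\;\rightsquigarrow\;m\cdot w_i+B\;\le\;2m\cdot w_i .
\]

Now identify two terms when their equality holds in some $w_i$, and
declare an atom true when it holds in some $w_i$. This defines a
structure on the classes of terms, in which a finite conjunction of
atoms is true exactly when it holds in some $w_i$. By construction, it
is a model of $\CP$. The valuation that sends each variable to its class
satisfies $w_0$, hence also $\st t_X$. So $t\theta$ holds in some $w_i$
for a substitution $\theta$ fixing $X$, and $t\in\XX$ by (ii).
\end{proof}

With $X=\emptyset$ and $t=\false$, and by (F3) and soundness, the lemma
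says that the satisfiable configurations form the greatest set of
consistent configurations that satisfies (i) and (ii). This is a
fixpoint characterization with no hypothesis on the program. However,
clause (ii) runs rules backward and takes unboundedly many copies. Our
task is to eliminate it.

\begin{definition}[Catching up]
Fix $n$ and $X$. A configuration $z$ \emph{catches up} if, whenever
$w\preceq_X m\cdot z$ and $w\mapsto w'$, there are an execution
$z\mapsto_n^*z'$ and an integer $m'$ such that
$w'\preceq_X m'\cdot z'$.
\end{definition}

\begin{proposition}[Completeness criterion]\label{prop:crit}
Suppose that every $z$ with $z_0\mapsto_n^*z$ catches up. If
$\st{z_0}_X$ entails $\st t_X$ in $\CP$ and $t$ has no removable symbol,
then $z_0\mapsto_n^*z$ for some $z$ such that $\st z_X$ entails
$\st t_X$ in $\CT$.
\end{proposition}

\begin{proof}
Let $\XX$ be the set of all $w$ such that $w\preceq_X m\cdot z$ for some
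$m$ and some $z$ with $z_0\mapsto_n^*z$. It contains $z_0$. It satisfies
(i) by hypothesis, and (ii) by (F1). By Lemma~\ref{lem:chase}, we have
$t\theta\below m\cdot z$ for such a $z$ and some $\theta$ fixing $X$. By
(F2), $t\theta\le m\cdot z$, which gives the entailment in $\CT$.
\end{proof}

The set $\XX$ is a relative of the model that \citet{DHS14} use to prove
consistency, which consists of the constraints occurring in some ground
state that rewrites to $\true$. Here the fixed target $\true$ is
replaced by the multiples of a state that keeps evolving.

\subsection{Catching up with copies}

Throughout this subsection, $\PP$ is essentially confluent and
$n\ge\max(2,h(\PP))$. We record the copies that a configuration lacks as
debts, and we show that consuming a constraint reduces them.

\begin{definition}[Ledger]
A \emph{pack} of $z$ is a set of $n$ occurrences in $z$ of the same
linear constraint. A \emph{ledger} $L$ on $z$ is a finite family of
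pairwise disjoint packs, of constraints $c_1,\dots,c_r$, together with
positive integers $k_1,\dots,k_r$ called their \emph{debts}. We put
\[
z^L=z+k_1\cdot c_1+\dots+k_r\cdot c_r .
\]
A step \emph{breaks} a pack if it deletes one of its occurrences. A rule
step that adds $n\cdot B$ creates one \emph{new pack} for each linear
occurrence of $B$.
\end{definition}

We compare ledgers through their multisets of debts. A multiset
decreases when some of its elements are replaced by finitely many
integers smaller than the largest of them. This order is well founded
\citep{DM79}.

\begin{lemma}[Repayment]\label{lem:repay}
Let $L$ be a ledger on $z$, and let $z\mapsto_n z'$. There is a ledger
$L'$ on $z'$, made of packs of $L$ and of new packs, such that
$z^L\below z'^{\,L'}$. If the step breaks no pack of $L$, then $L'=L$.
Otherwise $L'$ is smaller than $L$.
\end{lemma}

\begin{proof}
If no pack is broken, the claim follows from (F5) and (F1). Otherwise
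the step is a rule step, say from $z=(U'+U_H,E)$ to
$z'=(U'+n\cdot B,E')$. Let $J$ index the broken packs, let
$k=\max_{j\in J}k_j$, and let $D=\sum_{i\notin J}k_i\cdot c_i$. The
packs are disjoint, so $\sum_{j\in J}c_j$ is a submultiset of $U_H$.
Hence
\begin{align*}
z^L&\;\le\;(U'+(k+1)\cdot H+D,\;E')\\
   &\;\below\;(U'+(k+1)\cdot B+D,\;E')\\
   &\;\le\;z'+(k-1)\cdot B+D .
\end{align*}
The second line consists of $k+1$ steps $\rightsquigarrow$ with the same
instance, which are allowed because $(K,G\wedge C)\le(U',E')$. The third
line uses $n\ge2$.

Let $L'$ consist of the unbroken packs with their debts and, if $k\ge2$,
of the new packs with debt $k-1$. The persistent constraints of $B$ are
already in $z'$, so the last configuration is $\le z'^{\,L'}$ by (F4).
The debts of the broken packs have been replaced by debts smaller than
$k$.
\end{proof}

\begin{lemma}[Multiples as debts]\label{lem:packed}
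If $n\cdot w\mapsto_n^*z$, then for every $m\ge1$ there is a ledger $L$
on $z$ such that $m\cdot z\below z^L$.
\end{lemma}

\begin{proof}
We use induction on the execution. For $z=n\cdot w$, take one pack for
each linear occurrence of $w$, with debt $mn$. Suppose that
$m\cdot z\below z^L$ and that $z\mapsto_n z'$. Let $E'$ be the store of
$z'$ and let $n\cdot B$ be the constraints added by the step, with $B$
empty for a naming step. With $L'$ as in Lemma~\ref{lem:repay}, we get
\[
m\cdot z'\;\le\;m\cdot z+(mn\cdot B,E')\;\below\;z^L+(mn\cdot B,E')
\;\below\;z'^{\,L'}+mn\cdot B .
\]
It remains to add $mn$ to the debt of each new pack, entering it in the
ledger if it is not yet there.
\end{proof}

\begin{lemma}[Settlement]\label{lem:settle}
Let $L$ be a ledger on $z$. If $w\preceq_X z^L$ and $w\mapsto w'$, then
$z\mapsto_n^*z'$ and $w'\preceq_X m'\cdot z'$ for some $z'$ and $m'$.
\end{lemma}

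\begin{proof}
We use well-founded induction on $L$. Lemma~\ref{lem:comm} gives an
execution
\[
z^L=u_0\mapsto u_1\mapsto\cdots\mapsto u_\ell
\qquad\text{with}\qquad w'\preceq_X u_\ell .
\]
We replay it as $z=z_0\mapsto_n z_1\mapsto_n\cdots$ until a pack of $L$
is broken. Until then we maintain the following invariant: $L$ is a
ledger on $z_j$, the stores of $u_j$ and $z_j$ coincide, and the
constraints of $u_j$ form a submultiset of those of $z_j^L$.

A naming step is replayed as it is. For a rule step, the invariant turns
the matching into $u_j$ into a matching into $z_j^L$. Consider the
$n+k_i$ occurrences of $c_i$ formed by the $i$-th pack and its debt. The
head constraints matched to them all have the symbol of $c_i$, so there
are at most $h(\PP)\le n$ of them. We may therefore redirect them
injectively into the pack. After doing so for every $i$, we have a
matching into $z_j$. It gives a step $z_j\mapsto_n z_{j+1}$ that deletes
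the same constraints as $u_j\mapsto u_{j+1}$, and adds $n\cdot B$ in
place of $B$. If this step breaks no pack of $L$, the invariant is
preserved.

If no pack is ever broken, then
$w'\preceq_X u_\ell\le z_\ell^L\le m'\cdot z_\ell$ for $m'$ large
enough, since every $c_i$ occurs in $z_\ell$. Otherwise, let
$z_j\mapsto_n z_{j+1}$ be the first step that breaks a pack. By
Lemma~\ref{lem:repay},
\[
w\;\preceq_X\;z^L\;\below\;z_j^L\;\below\;z_{j+1}^{L'}
\]
for a ledger $L'$ smaller than $L$. We apply the induction hypothesis to
$z_{j+1}$, $L'$ and the same step $w\mapsto w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1 is the case $\tau=\st{\emptyset;\false;X}$ of part~2. In part~2,
the ``if'' direction is the soundness of $\PP^n$, which has the same
reading as $\PP$. For the converse, let $\sigma=\st w_X$. By
Lemmas~\ref{lem:packed} and~\ref{lem:settle}, every configuration
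reachable from $n\cdot w$ catches up. We conclude by
Proposition~\ref{prop:crit}, with $z_0=n\cdot w$, and by (F5).
\end{proof}

\subsection{Catching up without copies}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\sigma=\st{z_0}_X$ and $z_0\mapsto^*z$. As in the previous proof,
it suffices to show that $z$ catches up for $n=1$. So let
$w\preceq_X m\cdot z$ and $w\mapsto w'$.

\smallskip
\emph{Case (a).} Write $u^\circ$ for $u$ without its linear constraints.
Say that $u$ is \emph{spread over} $y$ if $u^\circ\le y$ and $c\below y$
for each linear constraint $c$ of $u$. Then $m\cdot z$ is spread over
$z$. Moreover, by (F1), a configuration spread over $y$ is
$\below m'\cdot y$ for some $m'$.

We claim that, if $u$ is spread over $y$ and $u\mapsto u'$, then there
are an execution $y\mapsto^*y'$ and a substitution $\theta$ fixing $X$
such that $u'\theta$ is spread over $y'$. The step matches at most one
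linear constraint. Let $v$ be $u^\circ$ together with this constraint,
if there is one. Then $v\below u^\circ+y\le y$, by (F1) and (F4). The
step restricts to $v\mapsto v'$, and $u'$ consists of $v'$ and the other
linear constraints of $u$. Apply Lemma~\ref{lem:comm} with
$X\cup\fv(u)$ in place of $X$. It gives $y\mapsto^*y'$ and
$v'\theta\below y'$, where $\theta$ fixes $X\cup\fv(u)$. No persistent
symbol is removable, so $(u'\theta)^\circ=(v'\theta)^\circ\le y'$ by
(F2). Each linear constraint $c$ of $v'\theta$ satisfies
$c\le v'\theta\below y'$. The other ones are fixed by $\theta$ and
satisfy $c\below y\below y'$. This proves the claim.

By Lemma~\ref{lem:comm}, there is an execution $m\cdot z\mapsto^*u$ with
$w'\preceq_X u$. Executions are preserved by substitutions, so we can
apply the claim to each of its steps in turn. We obtain $z\mapsto^*z'$
and a substitution $\theta$ fixing $X$ such that $u\theta$ is spread
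over $z'$. Hence $w'\preceq_X m'\cdot z'$ for some $m'$.

\smallskip
\emph{Case (b).} The state $\st z_X$ is reachable from $\sigma$, so
$\st z_X\to_\PP^*\rho$ for some purely persistent $\rho$. By
Lemma~\ref{lem:sim}(a), $z\mapsto^*z_1$ with $\rho\sqsubseteq z_1$.
Thus $\rho\sqsubseteq p\le z_1$ for a purely persistent configuration
$p$. By Lemma~\ref{lem:sim}(b), $z\preceq_X p+F$, where $p+F$ comes from
$p$ by naming steps. The same steps lead from $z_1$ to $z_1+F$. Now
\[
w\;\preceq_X\;m\cdot z\;\preceq_X\;m\cdot(p+F)\;\le\;p+F\;\le\;z_1+F ,
\]
and Lemma~\ref{lem:comm} concludes, with $m'=1$.

\smallskip
\emph{Case (c).} Take $\QQ=\PP^s$. By termination, $z\mapsto^*z_1$,
where either $z_1$ is inconsistent or no simplification rule is enabled
in $z_1$, even after naming steps. In the first case $w'\le z_1$. In the
second, we apply Lemma~\ref{lem:comm} to $w\preceq_X m\cdot z_1$, and
get $m\cdot z_1\mapsto^*u$ with $w'\preceq_X u$.

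Since $h(\PP)\le1$, an instance that is enabled in a multiple of a
configuration is enabled in the configuration itself. So, if
$w\mapsto w'$ is a naming or simplification step, the execution
$m\cdot z_1\mapsto^*u$ has only naming steps, and $u=m\cdot z'$ with
$z_1\mapsto^*z'$. If $w\mapsto w'$ is a propagation step, this execution
is empty or is one propagation step $m\cdot z_1\mapsto m\cdot z_1+b$. In
the latter case $z_1\mapsto z_1+b$, and $u\le m\cdot(z_1+b)$.
\end{proof}

Case (c) and the first example of Proposition~\ref{prop:sharp} have an
analogue in commutative algebra. If constraints are read as
indeterminates and $\false$ as zero, the query $a$ of that example is a
nonzero nilpotent. Case (c) parallels the familiar fact that an ideal
with a squarefree initial ideal is radical.

\section{Applications}\label{sec:applications}

In this section, we show what the theorems say about running a solver.
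Throughout, $\PP$ is essentially confluent and $n=\max(2,h(\PP))$.

\subsection{Solvers with residual constraints}

A solver often stops with constraints left over. We obtain a finite test
which certifies that they are satisfiable.

\begin{corollary}[Satisfiability of final states]
Let $k=\max(1,h(\PP))$. If $\sigma\to_\PP^*\sigma'$, the state $\sigma'$
is consistent, and $k\cdot\sigma'$ has no transition, then $\sigma$ is
satisfiable in $\CP$.
\end{corollary}

\begin{proof}
Suppose not. Then $\sigma'=\st w_X$ is unsatisfiable by soundness, and
the proof of Theorem~\ref{thm:main} gives an execution from $n\cdot w$
to an inconsistent configuration. Naming steps preserve consistency, so
this execution has a rule step. The first one matches at most $k$ copies
of each linear occurrence of $w$. Its instance is therefore enabled in
$k\cdot w$ after the same naming steps, and $k\cdot\sigma'$ has a
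transition.
\end{proof}

In particular, a confluent and terminating solver in which no head
repeats a symbol fails exactly on the unsatisfiable queries. Applied to
the empty query, the corollary recovers the theorem of \citet{HLH11}
that the reading of a confluent program is consistent when $\CT$ is.

\begin{example}
Over Clark's equality theory, the following hybrid program tests the
bisimilarity $\sim$ of streams. The symbol $\sim$ is persistent and the
destructor $d$ is linear.
\begin{align*}
d(\mathit{zeros},A,T)&\simp A=0\wedge T=\mathit{zeros}\\
d(\mathit{cons}(A',T'),A,T)&\simp A=A'\wedge T=T'\\
S\sim S'&\prop d(S,A,T),\ d(S',A,T'),\ T\sim T'
\end{align*}
The simplification rules terminate and do not overlap, so they are
confluent. The query $\mathit{cons}(0,S)\sim\mathit{zeros}$ is satisfied
by $S=\mathit{zeros}$. However, it generates a constraint $d(S,A,T)$
that no rule can remove, so the nested fixpoint
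$\mathcal F_{\mathrm h}$ rejects it. By Theorem~\ref{thm:one}(a), the
coinductive semantics is correct on this query and on all others.
\end{example}

Theorem~\ref{thm:main} also applies to solvers that are not hybrid. The
standard solver for partial orders both removes its constraints and
propagates on them. It is confluent \citep[Example~13]{Hae12} and has
head multiplicity $2$, so it is covered with $n=2$.

\subsection{Committed choice and forward chaining}

We have not shown that $\PP^n$ is confluent. Nevertheless, no choice
made while executing it can lose a refutation.

\begin{corollary}[Committed choice]
If $\st w_X$ is unsatisfiable in $\CP$, then every execution of
$\mapsto_n$ from $n\cdot w$ can be extended to an inconsistent
configuration.
\end{corollary}

\begin{proof}
The last configuration $z_0$ of the execution is unsatisfiable, and all
configurations reachable from it catch up, by Lemmas~\ref{lem:packed}
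and~\ref{lem:settle}. Apply Proposition~\ref{prop:crit} with
$t=\false$.
\end{proof}

Finally, let $\PP^{\rightarrow}$ be obtained by turning each rule of
$\PP$ into the propagation rule $K+H\prop G\mid C,B$. Its reading
consists of the forward axioms of $\PP$.

\begin{corollary}[Redundancy of the backward axioms]
A state is satisfiable in $\CP$ if and only if it is satisfiable in
$\CP^{\rightarrow}$.
\end{corollary}

\begin{proof}
Every model of $\CP$ is a model of $\CP^{\rightarrow}$. Conversely, if
$\sigma$ is unsatisfiable in $\CP$, then $n\cdot\sigma$ reaches an
inconsistent state under $\PP^n$. Each state of this derivation entails
the next one in $\CP^{\rightarrow}$.
\end{proof}

Any refutation-complete procedure for propagation rules is thus
refutation-complete for all confluent programs, when run on
$\PP^{\rightarrow}$. If all symbols are declared persistent,
$\PP^{\rightarrow}$ is hybrid, has no simplification rule, and makes
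every state data-sufficient. It therefore meets all the hypotheses under
which \citet[Section~4.3]{Hae11} proves his implementation complete,
whether or not $\PP$ terminates.

\section{Conclusion}\label{sec:conclusion}

We have shown that one greatest fixpoint over the abstract transition
system characterizes the classical reading of every confluent CHR
program on every query, provided that the query and the rule bodies are
taken in $\max(2,h(\PP))$ copies. This bound is optimal, local
confluence is not enough, and no copy is needed in three cases that
include the previously known one.

Two questions remain. We have kept the assumption that the axioms of
$\CT$ contain no disjunction, and a theory with disjunctive axioms would
require case splits in the transition system. Moreover, although an
execution with copies never loses a refutation, we have not given a
simple fairness condition under which it always finds one. Such a
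condition would yield a complete implementation that keeps the memory
savings of simplification rules.

\end{document}
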